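\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\WFN}{\mathrm{WFN}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On WFN and the axiomatization of the Cohen model]{On the weak Freese-Nation property and the axiomatization of the Cohen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
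We show that under the weak Freese-Nation property of $P(\omega)$ (WFN), every real is Cohen generic, up to any prescribed Borel rank, over every suitable elementary submodel. Consequently, if $\aleph_2\le 2^{\aleph_0}<\aleph_\omega$, then WFN decides every Borel partition statement about $\aleph_2$ reals, and the value of every Borel cardinal invariant, in the same way as the Cohen model. In particular it implies all Borel cases of the principles $HP(\aleph_2)$ and $IP(\aleph_2,\aleph_1)$ of Brendle-Fuchino. We also show that here ``Borel'' is best possible: WFN is consistent with an analytic relation which orders $\aleph_2$ reals in type $\omega_2$. So WFN does not imply $HP(\aleph_2)$, even in the presence of large cardinals.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the problem of describing the reals of the Cohen model by a combinatorial axiom. Two families of axioms have been proposed, and we determine the level of definability up to which the first yields the second.

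The first family speaks about elementary submodels. Its best known member is $\WFN$: there is $F:P(\omega)\to[P(\omega)]^{\le\aleph_0}$ such that whenever $a\subseteq b$, some $c\in F(a)\cap F(b)$ satisfies $a\subseteq c\subseteq b$. It holds after adding fewer than $\aleph_\omega$ Cohen reals to a model of CH \cite{FKS}, and it implies the principle $SEP$ of Juh\'asz-Kunen \cite{JK} and Shelah's $Princ(\aleph_2)$. Fuchino-Geschke-Soukup \cite{FGS} showed, case by case, that it gives the classical cardinal invariants their Cohen model values.

The second family consists of partition statements about $\kappa$ many reals. It goes back to Kunen's theorem \cite{Ku} that in the Cohen model no projective relation orders a set of reals in type $\omega_2$. It includes the principles $C^s(\kappa)$, $\hat C^s(\kappa)$ and $F^s(\kappa)$ of Juh\'asz-Soukup-Szentmikl\'ossy \cite{JSS}, which concern intersections of subsets of $\omega$. It also includes the stronger principles $HP(\kappa)$ and $IP(\kappa,\aleph_1)$ of Brendle-Fuchino \cite{BF}, which concern all projective relations and functions.

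The known implications between the two families stay at the bottom of the Borel hierarchy. Juh\'asz and Kunen derived $C^s_2(\aleph_2)$ from $SEP$. Shelah derived $C^s(\kappa)$ from $Princ(\kappa)$, and $\hat C^s(\kappa)$ is listed in \cite{BF} as another consequence. Golshani-Shelah \cite{GS} generalized these principles and studied their finite levels. The relation of $HP$ and $IP$ to $\WFN$ was left open in \cite{BF}.

We prove the following.
\begin{itemize}
\item[(A)] The submodels supplied by $\WFN$ are characterized by the property that every real is Cohen generic over them up to any prescribed Borel rank (Theorem \ref{generic}).
\item[(B)] $\WFN$ implies $HP(\aleph_n)$ and $IP(\aleph_n,\aleph_1)$ for Borel relations and functions, for all $n\ge2$ (Corollary \ref{HP}). In fact, if $\aleph_n\le2^{\aleph_0}$, it decides \emph{every} Borel partition statement about $\aleph_n$ reals as the Cohen model does (Theorem \ref{complete}). There is a parallel result for all Borel cardinal invariants (Theorem \ref{inv}).
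\item[(C)] It is consistent that $\WFN$ holds while Kunen's conclusion, and hence $HP(\aleph_2)$, fails for an analytic relation and for a coanalytic one (Theorem \ref{main}). The model is obtained by small forcing over an arbitrary ground model, so large cardinals do not restore the implication.
\end{itemize}

Result (A) is a converse to a lemma of Shelah-Stepr\=ans \cite{SS} on Cohen extensions. The pressing down argument in section 3 follows the proof of $C^s(\kappa)$ from $Princ(\kappa)$ given in \cite{GS}. The forcing of section 5 draws on Steel's tagged trees \cite{St}, the coding of Jensen-Johnsbr\aa ten \cite{JJ}, and the c.c.c.\ forcing of a Kurepa tree in \cite{Ve}. It uses a relative of Todorcevic's $\rho$-function \cite{To}, added in the manner of Baumgartner-Shelah \cite{BS}.

Throughout, $X=2^\omega$ is identified with $P(\omega)$, $\cc=2^{\aleph_0}$, and $\kappa\ge\aleph_2$ is regular. A \emph{model} is an elementary submodel of $(H(\chi),\in)$ for a large regular $\chi$. The letter $\lambda$ denotes a nonzero countable limit ordinal, and a set has \emph{rank $<\lambda$} if it is $\mathbf\Sigma^0_\xi$ for some $\xi<\lambda$. By \emph{the Cohen model} we mean the extension of $V$ by $\CC=Col(\omega_1,\cc)*Add(\omega,\omega_2)$. It satisfies $\WFN$ and $\cc=\aleph_2$.

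We use the Kuratowski-Ulam theorem \cite[8.41]{Ke} and Montgomery's theorem \cite[22.22]{Ke}. The latter says that if $Y,K$ are Polish, $B\subseteq Y\times K$ is $\mathbf\Sigma^0_\xi$ and $U\subseteq K$ is open, then $\{y: B_y\text{ is nonmeager in }U\}$ is $\mathbf\Sigma^0_\xi$.

\section{On $Princ(\kappa,\aleph_1)$ and Cohen genericity}

In this section we show that a property of submodels which mentions only inclusion between subsets of $\omega$ controls all Borel sets.

\begin{definition}
$(a)$ Let $N$ be a model and $a\subseteq\omega$. An \emph{$N$-witness} for $a$ is a set $P\in N$, $P\subseteq P(\omega)$, such that for each $b\in P(\omega)\cap N$ with $a\subseteq b$ there is $c\in P$ with $a\subseteq c\subseteq b$. We call $N$ a \emph{$\sigma$-model} if every $a\subseteq\omega$ has a countable $N$-witness.

$(b)$ $Princ(\kappa,\aleph_1)$ states that for all large enough $\chi$, the $\sigma$-models $N$ with $|N|\le N\cap\kappa\in\kappa$ are stationary in $[H(\chi)]^{<\kappa}$.
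\end{definition}

This is $Princ_1(\kappa,\aleph_1,\mathfrak D)$ of \cite{GS} for the club filters. In Shelah's weaker $Princ(\kappa)$ the witnesses need not be countable. In $(a)$ we may replace $\omega$ by any countable set in $N$.

A model $N$ is \emph{$\omega$-covering} if each countable subset of $N$ is included in a countable member of $N$. Consider the condition
\[
(\dagger)_\kappa\qquad \cf([\mu]^{\le\aleph_0},\subseteq)<\kappa\quad\text{for all }\mu<\kappa .
\]
It holds for $\kappa=\aleph_n$, $2\le n<\omega$. The next lemma is standard.

\begin{lemma}\label{wfn}
Suppose $F$ witnesses $\WFN$.
\begin{itemize}
\item[$(a)$] Every $\omega$-covering model $N$ with $F\in N$ is a $\sigma$-model.
\item[$(b)$] If $(\dagger)_\kappa$ holds, then so does $Princ(\kappa,\aleph_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ For $b\in P(\omega)\cap N$ we have $F(b)\subseteq N$. So any countable $P\in N$ with $F(a)\cap N\subseteq P\subseteq P(\omega)$ is a witness for $a$.

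$(b)$ Inside a given club, use $(\dagger)_\kappa$ to build an increasing chain $\langle N_i:i<\omega_1\rangle$ of models containing $F$, with $N_i\cap\kappa\in\kappa$, such that $|N_i|\subseteq N_{i+1}$ and each countable subset of $N_i$ is included in a countable member of $N_{i+1}$. Apply $(a)$ to its union.
\end{proof}

\begin{lemma}\label{cover}
Let $N$ be a $\sigma$-model, $Z\in N$ and $|Z|\le\cc$. Then each countable subset of $Z\cap N$ is included in a countable member of $N$.
\end{lemma}

\begin{proof}
We may assume $Z=P(\omega)$, and we code as in \cite[Lemma 2.6]{GS}. Given $a_n\in Z\cap N$ for $n<\omega$, let $P$ be a countable $N$-witness for $a=\{(n,k):k\in a_n\}$. For each $n$, the set $\{(m,k):m\ne n\text{ or }k\in a_n\}$ is in $N$ and includes $a$. Hence $a_n$ is the $n$-th section of a member of $P$.
\end{proof}

\begin{definition}
A \emph{Cohen name} is a continuous map $f:K\to X$, where $K$ is a nonempty closed subset of $2^\omega$. For Borel $B\subseteq X^n$ and nonempty open $U\subseteq K^n$, write $U\Vdash_f B$ if $(f(c_0),\dots,f(c_{n-1}))\in B$ for comeagerly many $\bar c\in U$.

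Let $N$ be a model with $f\in N$. A point $z\in K$ is \emph{$\lambda$-generic for $f$ over $N$} if for every Borel set $B\subseteq X$ in $N$ of rank $<\lambda$,
\[
f(z)\in B\iff U\Vdash_f B\text{ for some neighborhood $U$ of }z .
\]
\end{definition}

It is enough to check the forward implication, since the other follows by passing to complements.

\begin{theorem}\label{generic}
For a model $N$ the following are equivalent.
\begin{itemize}
\item[$(a)$] $N$ is a $\sigma$-model.
\item[$(b)$] For every $x\in X$ and every $\lambda\in N$ there are a Cohen name $f\in N$ and a point $z$, $\lambda$-generic for $f$ over $N$, with $f(z)=x$.
\end{itemize}
\end{theorem}

The proof occupies the rest of this section. Let $\Gamma_0$ be the family of clopen subsets of $X$. Let $\Gamma_{\xi+1}$ consist of the countable unions of members of $\Gamma_\xi$ and the complements of such unions, and let $\Gamma_\lambda=\bigcup_{\xi<\lambda}\Gamma_\xi$. So $\Gamma_\lambda$ is the family of sets of rank $<\lambda$.

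\begin{definition}
A \emph{$\xi$-frame} is a pair $(I,\cA)$, where $I$ is a (possibly improper) $\sigma$-ideal of Borel subsets of $X$, $\cA$ is a countable family of Borel sets, and each member of $\Gamma_\xi$ is equal modulo $I$ to a union of members of $\cA$. For $I\in N$, a real is \emph{$I$-generic over $N$} if it lies in no member of $I\cap N$.
\end{definition}

A frame remains a frame when $I$ or $\cA$ is enlarged. If $I$ is generated by a family which belongs to $N$, then by elementarity a real is $I$-generic as soon as it avoids the generators lying in $N$.

\begin{lemma}\label{frame}
Let $N$ be a $\sigma$-model, $x\in X$ and $\xi\in N\cap\omega_1$. There is a $\xi$-frame $(I,\cA)\in N$ such that $x$ is $I$-generic over $N$.
\end{lemma}

\begin{proof}
We first describe two operations on frames.

\emph{Successor operation.} Let $(I,\cA)$ be a $\xi$-frame and let $P\subseteq P(\cA)$ be countable. For $b\subseteq\cA$ put $C_b=X\setminus\bigcup(\cA\setminus b)$. Let $\cA'=\cA\cup\{C_c:c\in P\}$, and let $I'$ be generated by $I$ and the sets
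\begin{equation}\label{gen}
C_b\setminus\bigcup\{C_c:c\in P,\ c\subseteq b\}\qquad(b\subseteq\cA).
\end{equation}
A countable union of members of $\Gamma_\xi$ is equal modulo $I$ to some $X\setminus C_b$. Also $C_b$ is equal modulo $I'$ to a union of members of $\cA'$. So $(I',\cA')$ is a $(\xi+1)$-frame.

\emph{Limit operation.} For $n<\omega$ let $(I_n,\cA_n)$ be a $\xi_n$-frame and $E_n$ a Borel set, where $\xi_n<\lambda=\sup_m\xi_m$. Let $\cA'=\{A\setminus E_n:n<\omega,\ A\in\cA_n\}$, and let $I'$ be generated by the sets
\begin{equation}\label{gen2}
B\setminus E_n\quad(n<\omega,\ B\in I_n),\qquad\qquad\bigcap\{E_n:\xi_n\ge\xi\}\quad(\xi<\lambda).
\end{equation}
If $\xi<\lambda$ and $B\in\Gamma_\xi$, then modulo $I'$ the set $B$ is the union of the sets $B\setminus E_n$ with $\xi_n\ge\xi$, and each of these is a union of members of $\cA'$. So $(I',\cA')$ is a $\lambda$-frame.

Let $\mathfrak F$ be the set of triples $(\xi,I,\cA)$ generated from $(0,\{\emptyset\},\Gamma_0)$ by these operations. Each operation has countably many arguments and $\cc$ possible parameters, so $|\mathfrak F|\le\cc$. As $\mathfrak F$ is definable, it is in $N$. By induction on $\xi\in N\cap\omega_1$ we find $(\xi,I,\cA)\in\mathfrak F\cap N$ such that $x$ is $I$-generic. The case $\xi=0$ is trivial.

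Suppose $(\xi,I,\cA)$ has been found. Apply the successor operation with a countable $N$-witness $P$ for $a=\{A\in\cA:x\in A\}$. Since $x\in C_b$ if and only if $a\subseteq b$, the real $x$ avoids the set \eqref{gen} for each $b\in N$. So $x$ is $I'$-generic.

Suppose suitable triples have been found for all $\xi<\lambda$, where $\lambda\in N$. The sequence of these triples need not be in $N$. But by Lemma \ref{cover} they all occur in a sequence $\langle(\xi_n,I_n,\cA_n):n<\omega\rangle\in N$ of members of $\mathfrak F$ with $\xi_n<\lambda$. For each $n$ such that $x$ is not $I_n$-generic, choose a set in $I_n\cap N$ containing $x$. By Lemma \ref{cover} again, the chosen sets belong to a countable $\mathcal E\in N$. Put $E_n=\bigcup(\mathcal E\cap I_n)$. Then $\langle E_n:n<\omega\rangle\in N$, and
\[
x\notin E_n\iff x\text{ is $I_n$-generic over }N .
\]
It follows that $x$ avoids all the sets \eqref{gen2} which lie in $N$. So the limit operation gives the required triple.
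\end{proof}

Now let $(I,\cA)$ be a $\lambda$-frame such that $I$ is proper and $\cA$ is an algebra of sets containing $\Gamma_0$. Let $K$ be the space of ultrafilters of $\cA$ disjoint from $I$, regarded as a closed subset of $2^\omega$. The basic clopen set $[A]=\{z\in K:A\in z\}$ is nonempty exactly when $A\notin I$. Let $f(z)$ be the unique real which lies in all clopen members of $z$. We call $f$ the \emph{name of the frame}.

\begin{lemma}\label{stone}
If $I,\cA,f\in N$ and $x$ is $I$-generic over $N$, then $z_x=\{A\in\cA:x\in A\}$ is $\lambda$-generic for $f$ over $N$, and $f(z_x)=x$.
\end{lemma}

\begin{proof}
Since $\cA\subseteq N$, we have $z_x\in K$, and clearly $f(z_x)=x$. For $B\in\Gamma_\lambda$ put
\[
B^\circ=\bigcup\{A\in\cA:A\setminus B\in I\},\qquad O(B)=\bigcup\{[A]:A\in\cA,\ A\setminus B\in I\}.
\]
By the definition of a frame, $B\setminus B^\circ\in I$. Hence if $A\in\cA$ and $A\cap B\notin I$, then $[A]$ meets $O(B)$. This has two consequences. First, the disjoint open sets $O(B)$ and $O(X\setminus B)$ have dense union. Second, if $B=\bigcup_nB_n$ with $B,B_n\in\Gamma_\lambda$, then $\bigcup_nO(B_n)$ is a dense subset of $O(B)$. For clopen $B$ we have $O(B)=f^{-1}(B)$. So by induction on rank, $O(B)\mathbin{\triangle}f^{-1}(B)$ is meager for all $B\in\Gamma_\lambda$.

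If $x\in B\in\Gamma_\lambda\cap N$, then $x\in B^\circ$ by genericity. So $z_x\in O(B)$, and $O(B)\Vdash_fB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For $(a)\Rightarrow(b)$, take a $\lambda$-frame from Lemma \ref{frame}, enlarge $\cA$ to the algebra generated by $\cA\cup\Gamma_0$, and apply Lemma \ref{stone}.

For $(b)\Rightarrow(a)$, let $a=f(z)$ with $z$ $\omega$-generic. If $a\subseteq b\in N$, then $U\Vdash_fP(b)$ for some clopen $U\ni z$. As $P(b)$ is closed, $f[U]\subseteq P(b)$, and so $a\subseteq\bigcup f[U]\subseteq b$. Thus $\{\bigcup f[U]:U\text{ clopen}\}$ is a countable $N$-witness for $a$.
\end{proof}

\section{On $C^s(\kappa)$ and Borel partition statements}

In this section we show that among any $\kappa$ reals, stationarily many behave like mutually generic values of a single Cohen name. This reduces partition problems to problems about Baire category. A \emph{box} is a finite product of nonempty clopen sets.

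\begin{lemma}\label{product}
Let $f$ be a Cohen name, let $B\subseteq X^n$ have rank $<\lambda$, and let $N_0,\dots,N_{n-1}$ be models containing $f$ and $B$. Suppose that $z_i$ is $\lambda$-generic for $f$ over $N_i$, and that $f(z_j)\in N_i$ whenever $j<i$. Then $(f(z_0),\dots,f(z_{n-1}))\in B$ if and only if $U\Vdash_fB$ for some box $U$ containing $\bar z$.
\end{lemma}

\begin{proof}
It suffices to prove the forward implication, and we use induction on $n$. Let $n>1$ and $\bar x=(f(z_0),\dots,f(z_{n-2}))$. The section $B_{\bar x}$ is in $N_{n-1}$, so $U'\Vdash_fB_{\bar x}$ for some clopen $U'\ni z_{n-1}$. The set $B'=\{\bar y\in X^{n-1}:U'\Vdash_fB_{\bar y}\}$ has rank $<\lambda$ by Montgomery's theorem. It contains $\bar x$ and belongs to every $N_i$. By induction $U''\Vdash_fB'$ for some box $U''$ containing $(z_0,\dots,z_{n-2})$. By Kuratowski-Ulam, $U''\times U'\Vdash_fB$.
\end{proof}

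\begin{theorem}\label{canon}
Assume $Princ(\kappa,\aleph_1)$. For every sequence $\langle x_\alpha:\alpha<\kappa\rangle$ in $X$ and every $\lambda$ there is a Cohen name $f:K\to X$ with the following property. For every countable family $\cB$ of finitary relations on $X$ of rank $<\lambda$, there are $S\subseteq\kappa$ and points $z_\alpha\in K$ for $\alpha\in S$ such that:
\begin{enumerate}
\item $\{\alpha\in S:z_\alpha\in U\}$ is stationary for each nonempty open $U\subseteq K$;
\item for each $n$-ary $B\in\cB$ and all distinct $\alpha_0,\dots,\alpha_{n-1}\in S$, we have $(x_{\alpha_0},\dots,x_{\alpha_{n-1}})\in B$ if and only if $U\Vdash_fB$ for some box $U$ containing $(z_{\alpha_0},\dots,z_{\alpha_{n-1}})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the stationary set of $\sigma$-models $N$ of size $<\kappa$ which contain $\lambda$ and the given sequence, and for which $\delta(N)=N\cap\kappa\in\kappa$. By Lemma \ref{frame} and pressing down, there are a stationary subset $\cN$ and a single $\lambda$-frame $(I_0,\cA)$ such that for all $N\in\cN$, the frame is in $N$ and $x_{\delta(N)}$ is $I_0$-generic over $N$. We may assume that $\cA$ is an algebra containing $\Gamma_0$.

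Let $E$ be the union of those $A\in\cA$ for which $\{N\in\cN:x_{\delta(N)}\in A\}$ is nonstationary. Let $I$ be generated by $I_0\cup\{E\}$. All but nonstationarily many $N\in\cN$ satisfy $E\in N$ and $x_{\delta(N)}\notin E$. For these $N$ the real $x_{\delta(N)}$ is $I$-generic, so in particular $I$ is proper. Let $f$ be the name of $(I,\cA)$.

Given $\cB$, let $\cN'$ consist of those $N\in\cN$ with $E,f,\cB\in N$ and $x_{\delta(N)}\notin E$. Then $\cN\setminus\cN'$ is nonstationary. Put $S=\{\delta(N):N\in\cN'\}$ and $z_\alpha=z_{x_\alpha}$.

If $[A]\neq\emptyset$, then $A\not\subseteq E$, so $x_{\delta(N)}\in A$ for stationarily many $N\in\cN'$. This gives (1). For (2), permute the coordinates of $B$ so that $\alpha_0<\dots<\alpha_{n-1}$, and choose $N_i\in\cN'$ with $\delta(N_i)=\alpha_i$. Then $x_{\alpha_j}\in N_i$ for $j<i$, and Lemmas \ref{stone} and \ref{product} apply.
\end{proof}

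We write $x_{\bar\alpha}$ for $(x_{\alpha_0},\dots,x_{\alpha_{n-1}})$.

\begin{corollary}\label{HP}
Assume $Princ(\kappa,\aleph_1)$, and let $\langle x_\alpha:\alpha<\kappa\rangle$ be a sequence in $X$.
\begin{itemize}
\item[$(a)$] Let $A_j\subseteq X^{n_j}$ be Borel for $j<\omega$. Either there is a stationary $S$ such that $x_{\bar\alpha}\in A_j$ for all $j$ and all injective $\bar\alpha\in S^{n_j}$, or there are $j$ and stationary sets $S_i$, $i<n_j$, such that $x_{\bar\alpha}\notin A_j$ for all injective $\bar\alpha\in\prod_iS_i$.
\item[$(b)$] Let $g_j:X^{n_j}\to X$ be Borel for $j<\omega$. Either there is a stationary $S$ such that $\{g_j(x_{\bar\alpha}):j<\omega,\ \bar\alpha\in S^{n_j}\text{ injective}\}$ is countable, or there are $j$ and disjoint stationary sets $S_i$, $i<n_j$, such that $g_j(x_{\bar\alpha})\ne g_j(x_{\bar\beta})$ whenever $\bar\alpha,\bar\beta\in\prod_iS_i$ differ in every coordinate.
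\end{itemize}
\end{corollary}

\begin{proof}
In both parts we apply Theorem \ref{canon} with $\cB$ closed under complements.

$(a)$ Take $\lambda$ above the ranks of the $A_j$, and put these sets in $\cB$. If $S$ is not as required, then by (2) there are $j$ and a box $\prod_iU_i$ which forces the complement of $A_j$. By (1) and (2), the sets $S_i=\{\alpha\in S:z_\alpha\in U_i\}$ work.

$(b)$ Take $\lambda$ above the ranks of the sets $E_j=\{(\bar x,\bar y):g_j(\bar x)=g_j(\bar y)\}$, and obtain $f$. Let $C_j$ be the countable set of values which $g_j(f(c_0),\dots,f(c_{n_j-1}))$ takes on a nonmeager set of $\bar c$. The set $D_j=g_j^{-1}(C_j)$ is a countable union of sections of $E_j$, so it has rank $<\lambda$. Put all $D_j$ and $E_j$ in $\cB$.

If $S$ is not as required, then some box $U=\prod_iU_i$ forces the complement of some $D_j$. On $U$ every value of $g_j$ is then taken on a meager set. So by Kuratowski-Ulam, $U\times U$ forces the complement of $E_j$. Any disjoint stationary sets $S_i\subseteq\{\alpha\in S:z_\alpha\in U_i\}$ work.
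\end{proof}

The principle $HP(\kappa)$ is $(a)$ for a projective set of finite sequences, with $A_j$ its part of length $j+1$. The principle $IP(\kappa,\aleph_1)$ is obtained from $(b)$ in the same way. In \cite{BF} the reals in a tuple, rather than the indices, are required to be distinct. That form follows from ours by adding the non-injective tuples to $A_j$, and by extending $g_j$ to them by a constant. The principles $C^s(\kappa)$, $\hat C^s(\kappa)$ and $F^s(\kappa)$ are special cases of the corollary, with $x_\alpha$ coding the $\alpha$-th row of a matrix.

\begin{remark}
Part $(a)$ also gives the principle $C^D_T(\kappa,J)$ of \cite{GS} for the club filter $D$, any $T\subseteq\omega^{<\omega}$ and any Borel ideal $J$. Some restriction on $J$ is needed, here and in \cite[Theorem 3.3]{GS}. Indeed, if $\kappa\le\cc$, take an independent family $\{a_\alpha,b_\alpha:\alpha<\kappa\}$ and let $J$ be generated by the sets $a_\alpha\cap b_\beta$ with $\alpha<\beta$. Then $a_\alpha\cap b_\beta\in J$ if and only if $\alpha<\beta$, and both alternatives fail.
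\end{remark}

We now treat all statements of this kind at once.

\begin{definition}
Let $\mathbf B=\langle B_s:\emptyset\ne s\in\omega^{<\omega}\rangle$, where $B_s\subseteq X\times X^{|s|}$ is Borel, and let $B^r_s$ be the section of $B_s$ at $r\in X$. The \emph{Borel partition statement} $\Phi_{\mathbf B}(\kappa)$ says the following. For every $\langle x_\alpha:\alpha<\kappa\rangle$ there are $r\in X$ and stationary sets $S_i\subseteq\kappa$, $i<\omega$, such that $x_{\bar\alpha}\in B^r_s$ for all $s$ and all injective $\bar\alpha\in\prod_{j<|s|}S_{s(j)}$.

The statement $\Phi^*_{\mathbf B}$ says that for every Cohen name $f:K\to X$ there are $r\in X$ and nonempty open sets $U_i\subseteq K$, $i<\omega$, such that $\prod_{j<|s|}U_{s(j)}\Vdash_fB^r_s$ for all $s$.
\end{definition}

The parameter $r$ can select an alternative or code a countable set. So each instance of Corollary \ref{HP} is equivalent to a Borel partition statement. Since category quantifiers preserve Borelness, $\Phi^*_{\mathbf B}$ is $\Pi^1_2$ in a code for $\mathbf B$, and so it is absolute to generic extensions.

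The next lemma is essentially in \cite{FGS}. We derive it from Theorem \ref{generic}.

\begin{lemma}\label{cov}
If $Princ(\kappa,\aleph_1)$ holds and $\kappa\le\cc$, then $\covM\ge\kappa$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.4.1]{BJ}, $\covM$ is the least size of a family in $\omega^\omega$ such that no function agrees infinitely often with each of its members. So it suffices to find such a function for $N\cap\omega^\omega$, where $N$ is a $\sigma$-model of size $<\kappa$.

Take $x\in X\setminus N$ and write $x=f(z)$ with $z$ $\omega$-generic. The set $C$ of values which $f$ takes constantly on some nonempty open set is countable and in $N$, so $x\notin C$. Hence $U\Vdash_fX\setminus C$ for some clopen $U\ni z$. Working in $N$, list the nonempty clopen subsets of $U$ as $\langle U_n:n<\omega\rangle$, each infinitely often. Each $f[U_n]$ is infinite, so in $N$ we can choose for each $n$ pairwise disjoint open sets $O_{n,k}$, $k<\omega$, which meet it. For $g\in N\cap\omega^\omega$ and $m<\omega$ we have $U\Vdash_f\bigcup_{n\ge m}O_{n,g(n)}$, so $x$ lies in this union. Thus any function which sends $n$ to $k$ whenever $x\in O_{n,k}$ is as required.
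\end{proof}

\begin{theorem}\label{complete}
Assume $\WFN$, $(\dagger)_\kappa$ and $\kappa\le\cc$. For every $\mathbf B$ the following are equivalent.
\begin{itemize}
\item[$(a)$] $\Phi_{\mathbf B}(\kappa)$.
\item[$(b)$] $\Phi^*_{\mathbf B}$.
\item[$(c)$] $\Phi_{\mathbf B}(\aleph_2)$ holds in the Cohen model.
\end{itemize}
The implication $(b)\Rightarrow(a)$ needs only $Princ(\kappa,\aleph_1)$.
\end{theorem}

\begin{proof}
It suffices to prove $(a)\Leftrightarrow(b)$, because this equivalence then holds in the Cohen model too, and $(b)$ is absolute.

Assume $(b)$. Given $\langle x_\alpha:\alpha<\kappa\rangle$, take $\lambda$ above the ranks of all $B_s$, and let $f$ be as in Theorem \ref{canon}. Obtain $r$ and the $U_i$ from $(b)$, and then obtain $S$ for the family of all $B^r_s$. The sets $S_i=\{\alpha\in S:z_\alpha\in U_i\}$ witness $(a)$.

Now assume $(a)$, and let $f:K\to X$ be a Cohen name.

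\begin{claim}\label{luzin}
There are $c_\alpha\in K$, $\alpha<\kappa$, such that for each $n$ and each meager $E\subseteq K^n$ there is $\gamma<\kappa$ with $c_{\bar\alpha}\notin E$ for all injective $\bar\alpha\in(\kappa\setminus\gamma)^n$.
\end{claim}

\begin{proof}
Build an increasing chain $\langle N_\alpha:\alpha<\kappa\rangle$ of models of size $<\kappa$ which contain $K$ and a witness to $\WFN$. Using $(\dagger)_\kappa$, arrange that its union $N$ is $\omega$-covering, and hence a $\sigma$-model. Using Lemma \ref{cov}, arrange that some $c_\alpha\in K\cap N_{\alpha+1}$ avoids all meager subsets of $K$ in $N_\alpha$.

There is a Borel set $M\subseteq X\times K^n$ in $N$ whose sections $M_x$ are meager, and such that each meager subset of $K^n$ is included in one of them. Let $\lambda\in N$ exceed its rank. Given $E$, take $x$ with $E\subseteq M_x$. Write $x=g(z)$, where $g\in N$ is a Cohen name and $z$ is $\lambda$-generic for $g$ over $N$. The set
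\[
E'=\{\bar c\in K^n:\bar c\in M_{g(w)}\text{ for nonmeagerly many }w\}
\]
is in $N$. It is meager by Kuratowski-Ulam, and $E\cap N\subseteq E'$ by the genericity of $z$. Let $E'\in N_\gamma$. If $\bar\alpha\in(\kappa\setminus\gamma)^n$ is injective, substitute the points $c_{\alpha_j}$ into $E'$ in increasing order of the indices. By Kuratowski-Ulam and the choice of the $c_\alpha$, each successive section is meager, and finally $c_{\bar\alpha}\notin E'$.
\end{proof}

Apply $(a)$ to $x_\alpha=f(c_\alpha)$ to get $r$ and the $S_i$. Let $L_i$ be the closed set of those points of $K$ each of whose neighborhoods contains $c_\alpha$ for unboundedly many $\alpha\in S_i$. It contains $c_\alpha$ for all large $\alpha\in S_i$. So by the claim it is nonmeager, and its interior $U_i$ is nonempty.

Suppose $\prod_jU_{s(j)}$ does not force $B^r_s$. Then some box inside it forces the complement. This box contains $c_{\bar\alpha}$ for injective $\bar\alpha\in\prod_jS_{s(j)}$ with $\min_j\alpha_j$ arbitrarily large. By the claim, $x_{\bar\alpha}\notin B^r_s$ for some such $\bar\alpha$, a contradiction.
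\end{proof}

\section{On Borel cardinal invariants}

In this section we replace the individual computations of cardinal invariants under $\WFN$ by a general one. Let $R\subseteq X\times X$ be a Borel relation with domain $X$. Let $\|R\|$ be the least size of a set $A$ such that each $x\in X$ satisfies $xRy$ for some $y\in A$. Call $R$ \emph{small} if for every Cohen name $f$ there is $y$ such that $\{c:f(c)Ry\}$ is nonmeager. This is a $\Pi^1_2$ property.

By \cite{FG}, $SEP$ is equivalent to the existence of cofinally many $\omega$-covering $\sigma$-models of size $\aleph_1$, for all large $\chi$.

\begin{theorem}\label{inv}
Let $R$ be as above.
\begin{itemize}
\item[$(a)$] If $R$ is small and $SEP$ holds, then $\|R\|\le\aleph_1$.
\item[$(b)$] If $R$ is not small, then $\|R\|\ge\covM$.
\item[$(c)$] Assume $\WFN$ and $\aleph_2\le\cc<\aleph_\omega$. Then $\|R\|$ is a given finite number, $\aleph_0$, $\aleph_1$ or $\cc$, according as it is that number, $\aleph_0$, $\aleph_1$ or $\cc$ in the Cohen model.
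\end{itemize}
\end{theorem}

\begin{proof}
$(a)$ Let $N$ be a $\sigma$-model of size $\aleph_1$ containing $R$, and let $\lambda\in N$ exceed the rank of $R$. Given $x$, write $x=f(z)$ with $f:K\to X$ in $N$ and $z$ $\lambda$-generic. In $N$ choose, for each nonempty clopen $U\subseteq K$, a real $y_U$ witnessing smallness for $f\restriction U$. Then $K\Vdash_f\{x':\exists U\ x'Ry_U\}$, and this set is in $N$ and has rank $<\lambda$. So $xRy_U$ for some $U$, and $y_U\in N$.

$(b)$ The domain of some Cohen name is covered by $\|R\|$ meager sets. It then has no isolated points, so it is homeomorphic to $2^\omega$.

$(c)$ By Lemma \ref{cov}, $\covM=\cc$ in both models. Smallness and the $\Sigma^1_2$ statements ``$\|R\|\le k$'', $k\le\aleph_0$, are absolute. Now apply $(a)$ and $(b)$ in both models.
\end{proof}

The argument extends to invariants like $\mathfrak a$, where the family must also have some internal structure. Let $R\subseteq X\times X^\omega$ be Borel, and let $\varphi$ be a sentence of $L_{\omega_1\omega}$ whose symbols denote Borel relations on $X$. A \emph{solution} is a set $A\subseteq X$ such that $A\models\varphi$ and each $x$ satisfies $xR\bar y$ for some $\bar y\in A^\omega$. It is \emph{Cohen indestructible} if for every Cohen name $f$ there is $\bar y\in A^\omega$ with $\{c:f(c)R\bar y\}$ nonmeager.

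\begin{theorem}
Assume $\WFN$. If $Col(\omega_1,\cc)$ forces that there is a Cohen indestructible solution, then there is a solution of size $\le\aleph_1$. In particular this holds whenever such a solution can be constructed from CH or $\diamondsuit$.
\end{theorem}

\begin{proof}
Let $\dot A$ name such a solution. Take a continuous increasing chain $\langle N_i:i<\omega_1\rangle$ of countable models with $\langle N_j:j\le i\rangle\in N_{i+1}$. Let $N_0$ contain $R,\varphi,\dot A$, the relations of $\varphi$, a witness to $\WFN$ and a well-order of the forcing. The union $N$ is a $\sigma$-model. Let $q_i$ be the least condition which extends all $q_j$, $j<i$, and lies in every dense open set from $N_i$. Then $q_i\in N_{i+1}$.

Let $A$ be the set of $y\in X\cap N$ which some $q_i$ forces into $\dot A$. By induction, a subformula of $\varphi$ with parameters from $A$ holds in $A$ if and only if some $q_i$ forces it to hold in $\dot A$. So $A\models\varphi$. If $f\in N$ is a Cohen name, then some $q_i$ decides a sequence of elements $\bar y_U\in\dot A^\omega$ witnessing indestructibility for the maps $f\restriction U$. This sequence is in $N$, and each $\bar y_U$ is in $A^\omega$. Now finish as in Theorem \ref{inv}$(a)$.
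\end{proof}

\section{On $\WFN$ versus $HP(\aleph_2)$}

In this section we show that Corollary \ref{HP} fails for the first classes beyond the Borel sets.

\begin{theorem}\label{main}
Assume CH. In some cofinality preserving generic extension:
\begin{enumerate}
\item $\WFN$ holds and $\cc=\aleph_2$;
\item there are an analytic relation $R$ and reals $z_\alpha$, $\alpha<\omega_2$, such that for distinct $\alpha,\beta$ we have $z_\alpha Rz_\beta$ if and only if $\alpha<\beta$.
\end{enumerate}
\end{theorem}

The coanalytic relation $\{(z,z'):\neg\,z'Rz\}$ also satisfies (2). Every product of two stationary sets contains both an increasing and a decreasing pair, so both alternatives of $HP(\aleph_2)$ fail for these relations. Since CH can first be forced by $Col(\omega_1,\cc)$, and $IP(\aleph_2,\aleph_1)$ implies $HP(\aleph_2)$ \cite{BF}, we get the following.

\begin{corollary}
Over any model of ZFC one can force $\WFN$ together with the failure of $HP(\aleph_2)$ and of $IP(\aleph_2,\aleph_1)$, by a forcing smaller than any inaccessible cardinal. In particular none of $\WFN$, $SEP$, $Princ(\aleph_2)$ and $C^s(\aleph_2)$ implies $HP(\aleph_2)$.
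\end{corollary}

The forcing has the form $\bS*\dot\PP$. In subsection 5.1 we use $\bS$ to add a function $\rho$ with values in $\omega_1$, from which the order of $\omega_2$ can be read. In subsection 5.2 we define a c.c.c.\ forcing $\PP$ which turns each value of $\rho$ into the rank of a tree computed from two reals. In subsection 5.3 we prove that $\PP$ forces $\WFN$, and in subsection 5.4 we define $R$.

\subsection{On the forcing notion $\bS$}

A condition in $\bS$ is a triple $(A,\theta,e)$, where $A\subseteq\omega_2$ is countable, $\theta<\omega_1$ and $e:[A]^2\to\theta$. We let $(A',\theta',e')\le(A,\theta,e)$ if $A\subseteq A'$, $\theta\le\theta'$, $e\subseteq e'$, and for each $\beta\in A'\setminus A$:
\begin{itemize}
\item[(S1)] $e'(\beta,\gamma)$ is the same for all $\gamma\in A$ above $\beta$;
\item[(S2)] there is an initial segment $L$ of $A\cap\beta$ such that $e'(\alpha,\beta)\ge\theta$ for all $\alpha\in A\setminus L$, and if $L\neq\emptyset$, there is $\beta^*\in A\setminus L$ such that $e'(\alpha,\beta)=e(\alpha,\beta^*)$ for all $\alpha\in L$.
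\end{itemize}
This relation is transitive. To check (S2), let $\beta$ be added in the second of two extensions, with witnesses $L',\beta'$, where $L'\ne\emptyset$. If $\beta'\in A$, use $L'\cap A$ and $\beta'$. Otherwise $\beta'$ has witnesses $L,\beta^*$ over $A$, and we use $L\cap L'$ and $\beta^*$.

\begin{lemma}\label{elemma}
Assume CH. Then $\bS$ is $\sigma$-closed and $\aleph_2$-c.c., and it adds $e:[\omega_2]^2\to\omega_1$ with the following properties.
\begin{itemize}
\item[$(a)$] For countable $A\subseteq\omega_2$ and $\xi<\omega_1$, there are only countably many functions of the form $\min\{e(\cdot,\beta),\xi\}\restriction A$ with $\beta\in\omega_2\setminus A$.
\item[$(b)$] Let $w$ and $v_i$, $i<\omega_1$, be pairwise disjoint finite subsets of $\omega_2$, and let $\eta<\omega_1$. Then there are $i\ne j$ such that for all $\alpha\in v_i$ and $\beta\in v_j$ we have $e(\alpha,\beta)>\eta$, and for each $\gamma\in w$ either
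\[
e(\alpha,\beta)>\min\{e(\alpha,\gamma),e(\beta,\gamma)\},
\]
or else $\alpha<\min\{\beta,\gamma\}$ and $e(\alpha,\beta)=e(\alpha,\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
The union of a countable decreasing sequence is a lower bound. We can always increase $\theta$, and we can add an ordinal by giving all new pairs the value $\theta$. By CH, among any $\aleph_2$ conditions there are two with the same $\theta$ which are order isomorphic and whose domains $A_0,A_1$ satisfy $A_0\cap A_1<A_0\setminus A_1<A_1\setminus A_0$. Give the remaining pairs from $A_0\cup A_1$ the value $\theta$, and replace $\theta$ by $\theta+1$. This is a common extension, with $L=A_0\cap A_1$ and with $\beta^*$ the isomorphic copy of $\beta$.

For $(a)$, we may assume that some condition $(A,\theta,e\restriction[A]^2)$ with $\theta\ge\xi$ is in the generic filter. Then each function in question is determined by a pair $L,\beta^*$ as in (S2).

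For $(b)$, let $r$ force that $w,\eta$ and $\langle\dot v_i:i<\omega_1\rangle$ are as stated. Let $M$ be a countable model containing these objects. Let $r_M$ be the union of a decreasing sequence from $M$, below $r$, which meets all dense sets in $M$. Its first two coordinates are $A=M\cap\omega_2$ and $\theta=M\cap\omega_1$.

Take $r'\le r_M$ and $j\ge\theta$ such that $r'$ decides $\dot v_j$ to be a set $v_j$ which is disjoint from $A$ and included in the domain of $r'$. For $\beta\in v_j$, let $L_\beta$ and $\beta^*$ witness (S2) for $r'\le r_M$. Let $w^*$ consist of $w$ and these $\beta^*$. Choose $\eta^*<\theta$ above $\eta$ and all values of $e$ on $[w^*]^2$. Note that $w^*,\eta^*\in M$.

It is forced that there is $i$ with the following property: for each $\alpha\in\dot v_i$, the values $e(\alpha,\gamma)$ for $\gamma\in w^*$ above $\alpha$ are all equal and exceed $\eta^*$. Indeed, take a condition in the generic filter whose domain includes $w^*$ and whose second coordinate exceeds $\eta^*$. By (S1) and (S2), any $\dot v_i$ disjoint from its domain will do. Hence $r_M$ decides such an $i<\theta$ and the value $v_i\subseteq A$ of $\dot v_i$.

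Let $\alpha\in v_i$, $\beta\in v_j$ and $\gamma\in w$. If $\alpha\notin L_\beta$, then $e(\alpha,\beta)\ge\theta$, which exceeds $\eta$ and $e(\alpha,\gamma)$. So suppose $\alpha\in L_\beta$. Then $\alpha<\beta,\beta^*$ and $e(\alpha,\beta)=e(\alpha,\beta^*)>\eta^*$. If $\gamma\in L_\beta$, then $e(\beta,\gamma)=e(\beta^*,\gamma)<\eta^*$. If $\gamma\notin L_\beta$, then $\alpha<\gamma$ and $e(\alpha,\gamma)=e(\alpha,\beta^*)=e(\alpha,\beta)$.
\end{proof}

From now on we work in the extension $V_1$ by $\bS$, where CH still holds. Let $Y$ be a set disjoint from $\omega_2\times2$, and let $h$ map $Y$ onto the nonzero countable limit ordinals with countably infinite fibers. Put $Z=(\omega_2\times2)\cup Y$, and set $h(x)=\omega_1$ for $x\in\omega_2\times2$. Define $\rho:[Z]^2\to\omega_1$ by
\begin{align*}
\rho(x,y)&=\min\{h(x),h(y)\}&&\text{if $x\in Y$ or $y\in Y$},\\
\rho((\alpha,i),(\beta,j))&=\omega\cdot(2\cdot e(\alpha,\beta)+i+1)&&\text{if }\alpha<\beta,\\
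\rho((\alpha,0),(\alpha,1))&=\omega .
\end{align*}
Thus $\omega\le\rho(x,y)\le\min\{h(x),h(y)\}$ for all distinct $x,y$. In the second line, a larger value of $e$ gives a larger value of $\rho$, whatever $i$ is.

\begin{lemma}\label{rho}
\begin{itemize}
\item[$(a)$] For countable $U\subseteq Z$ and $\xi<\omega_1$, there are only countably many functions $\min\{\rho(x,\cdot),\xi\}\restriction U$ with $x\in Z\setminus U$.
\item[$(b)$] If $w$ and $v_i$, $i<\omega_1$, are pairwise disjoint finite subsets of $Z$, then there are $i\ne j$ such that $\rho(x,y)\ge\min\{\rho(x,z),\rho(y,z)\}$ for all $x\in v_i$, $y\in v_j$ and $z\in w$.
\item[$(c)$] For $\alpha\ne\beta$, we have $\rho((\alpha,0),(\beta,1))\le\rho((\alpha,1),(\beta,0))$ if and only if $\alpha<\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $A$ be the set of ordinals occurring in $U\setminus Y$. For $x=(\beta,j)$ with $\beta\notin A$, the function is determined by $j$, $A\cap\beta$ and $\min\{e(\cdot,\beta),\xi\}\restriction A$. For $x\in Y$ it is determined by $\min\{h(x),\xi\}$. Only countably many points $x$ remain.

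$(b)$ After thinning out, the sets of ordinals occurring in $w\setminus Y$ and in the $v_i\setminus Y$ are pairwise disjoint. Apply Lemma \ref{elemma}$(b)$ to them, with $\eta\ge h(z)$ for all $z\in w\cap Y$. If $x\in Y$ or $y\in Y$, use $\rho(x,z)\le h(x)$ and $\rho(y,z)\le h(y)$. If only $z$ is in $Y$, then $\rho(x,y)>\eta\ge\rho(x,z)$. If none is in $Y$, then each of the two alternatives of that lemma gives the inequality.

$(c)$ is immediate from the definition.
\end{proof}

\subsection{On the forcing notion $\PP$}

Let $\mathrm{Seq}=\omega^{<\omega}\setminus\{\emptyset\}$.

\begin{definition}
A condition in $\PP$ is a triple $p=(u,t,\langle d_s:s\in t\rangle)$. Here $u\subseteq Z$ is finite, $t\subseteq\mathrm{Seq}$ is finite and closed under nonempty initial segments, and $d_s:[u]^2\to\omega_1$. For distinct $x,y,z\in u$ and $s\in t$ we require:
\begin{itemize}
\item[(P1)] $d_s(x,z)\ge\min\{d_s(x,y),d_s(y,z)\}$;
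\item[(P2)] if $s^\frown n\in t$ and $d_{s^\frown n}(x,y)>0$, then $d_{s^\frown n}(x,y)<d_s(x,y)$;
\item[(P3)] $d_s(x,y)<\rho(x,y)$.
\end{itemize}
We let $q\le p$ if $u^p\subseteq u^q$, $t^p\subseteq t^q$ and $d^p_s\subseteq d^q_s$ for all $s\in t^p$. By convention $d_s(x,x)=\omega_1$.
\end{definition}

Let $H\subseteq\PP$, $s\in\mathrm{Seq}$ and $0<\eta<\omega_1$. Call $\{x,y\}$ an \emph{edge} if $d^p_s(x,y)$ is defined and $\ge\eta$ for some $p\in H$. Let $\sim^H_{s,\eta}$ be the equivalence relation on $Z$ generated by the edges. An \emph{obstruction} for $H$ is a tuple $(s,\eta,x,y)$ such that $x\ne y$, $x\sim^H_{s,\eta}y$, and either $\rho(x,y)\le\eta$, or $d^p_s(x,y)$ is defined and $<\eta$ for some $p\in H$. An obstruction for $H$ is an obstruction for a finite subset of $H$.

\begin{lemma}\label{obs}
A finite $H\subseteq\PP$ has a common extension if and only if it has no obstruction.
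\end{lemma}

\begin{proof}
If $r$ is a common extension and $x\ne y$, then $x\sim^H_{s,\eta}y$ implies $d^r_s(x,y)\ge\eta$ by (P1). So there is no obstruction.

Conversely, take the unions of the $u^p$ and of the $t^p$ for $p\in H$. Let $d_s(x,y)$ be the largest $\eta$ with $x\sim^H_{s,\eta}y$, or $0$ if there is none. Then (P1) is clear. Every edge for $(s^\frown n,\eta)$ is an edge for $(s,\eta+1)$, which gives (P2). The absence of obstructions gives (P3), and shows that $d_s$ extends each $d^p_s$.
\end{proof}

\begin{lemma}
$\PP$ satisfies the c.c.c.
\end{lemma}

\begin{proof}
Let $p_i$, $i<\omega_1$, be conditions. We may assume that they have the same $t$ and that the sets $u^{p_i}$ form a $\Delta$-system with root $w$. By (P3) we may also assume that they agree on $[w]^2$. Let $i,j$ be given by Lemma \ref{rho}$(b)$ for $v_i=u^{p_i}\setminus w$, and let $H=\{p_i,p_j\}$.

Suppose $x\ne y$ and $x\sim^H_{s,\eta}y$. In a shortest path of edges from $x$ to $y$, no three consecutive points lie in the same condition, by (P1). So either $\{x,y\}$ is an edge, or the path is $x,z,y$ with $z\in w$ and, say, $x\in v_i$ and $y\in v_j$. The first case gives no obstruction, as the conditions agree on $w$. In the second case neither condition contains both $x$ and $y$, and $\rho(x,y)\ge\min\{\rho(x,z),\rho(y,z)\}>\eta$. So $p_i$ and $p_j$ are compatible.
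\end{proof}

\begin{lemma}\label{ext}
Let $p\in\PP$.
\begin{itemize}
\item[$(a)$] For all $x\in Z$ and $s\in\mathrm{Seq}$ there is $q\le p$ with $x\in u^q$ and $s\in t^q$.
\item[$(b)$] Let $\xi<\omega_1$ be zero or a limit, and let $x\in u^p$ with $h(x)>\xi$. There are $m\in Y$ with $h(m)=\xi+\omega$ and $q\le p$ such that $u^q=u^p\cup\{m\}$, $t^q=t^p$, and $d^q_s(x,m)>\xi$ for all $s\in t^p$.
\item[$(c)$] Let $x\ne y$ be in $u^p$, let $s\in t^p\cup\{\emptyset\}$, and let $0<\eta<d^p_s(x,y)$, where $d^p_\emptyset$ means $\rho$. There are $q\le p$ and $n$ with $d^q_{s^\frown n}(x,y)=\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let all new values be $0$.

$(b)$ Take $m\notin u^p$ with $h(m)=\xi+\omega$. Take $\ell<\omega$ above the lengths of all $s\in t^p$. For $y\in u^p$ put
\[
d^q_s(m,y)=\min\{\xi+(\ell-|s|),\ d^p_s(x,y)\}.
\]
Thus $m$ is a copy of $x$ with truncated values, so (P1) persists. The truncation levels decrease strictly with $|s|$, so (P2) persists. The new value is below both $h(m)$ and $h(y)$, which gives (P3).

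$(c)$ Take $n$ with $s^\frown n\notin t^p$. Let $d^q_{s^\frown n}$ be $\eta$ on $\{x,y\}$ and $0$ on all other pairs.
\end{proof}

\subsection{Forcing $\WFN$}

Let $G$ be $\PP$-generic over $V_1$. For $\delta<\omega_2$ put
\[
Z_\delta=(\delta\times2)\cup Y,\qquad\PP_\delta=\{p\in\PP:u^p\subseteq Z_\delta\},\qquad G_\delta=G\cap\PP_\delta .
\]
The restriction of a condition $p$ to $Z_\delta$ is a condition weaker than $p$. So compatibility means the same in $\PP_\delta$ as in $\PP$. Let $D$ be the set of $\delta$ for which $\PP_\delta$ is a complete subforcing of $\PP$.

The set $D$ is unbounded. Indeed, by CH there are cofinally many models $N$ of size $\aleph_1$ which contain $\PP$ and $Y$ and are closed under countable sequences. For $\delta=N\cap\omega_2$ we have $\PP_\delta=\PP\cap N$. Each maximal antichain of $\PP_\delta$ belongs to $N$, so it is maximal in $\PP$ by elementarity. By the c.c.c., $D$ is also closed under suprema of increasing $\omega_1$-sequences.

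\begin{lemma}\label{sigma}
Let $\delta\in D$ and $a\in P(\omega)\cap V_1[G]$. There is a countable $W\subseteq P(\omega)\cap V_1[G_\delta]$ such that whenever $a\subseteq b\in P(\omega)\cap V_1[G_\delta]$, some $c\in W$ satisfies $a\subseteq c\subseteq b$.
\end{lemma}

\begin{proof}
Take a nice name $\dot a$ for $a$, given by countable antichains $A_k$, so that $k\in a$ if and only if $A_k$ meets $G$. Choose a nonzero limit $\xi<\omega_1$ above all values occurring in conditions from $\bigcup_kA_k$. Choose a countable $U\subseteq Z$ in $V_1$ which contains all points of these conditions and all $y\in Y$ with $h(y)\le\xi+\omega$. For $x\in Z\setminus U$ let $\pi_x=\min\{\rho(x,\cdot),\xi\}\restriction U$.

Call $p$ \emph{prepared} if for each $x\in u^p\setminus U$ there is $m^p(x)\in u^p\cap U\cap Y$ such that $d^p_s(x,m^p(x))\ge\xi$ for all $s\in t^p$. We fix such a choice, and put $m^p(x)=x$ for $x\in u^p\cap U$. By Lemma \ref{ext}$(b)$, the prepared conditions are dense. The \emph{type} of a prepared $p$ consists of
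\begin{itemize}
\item the sets $t^p$ and $u^p\cap U$;
\item the functions $\min\{d^p_s,\xi\}\restriction[u^p\cap U]^2$ for $s\in t^p$;
\item the set $\{(m^p(x),\pi_x):x\in u^p\setminus U\}$.
\end{itemize}
By Lemma \ref{rho}$(a)$ there are only countably many types. Put
\[
c_p=\{k:\text{for some $q\in A_k$, the set }\{p,q\}\cup G_\delta\text{ has no obstruction}\}.
\]
Then $c_p\in V_1[G_\delta]$. No subset of $G$ has an obstruction, so $a\subseteq c_p$ for $p\in G$.

Let $W=\{c_p:p\in G\text{ is prepared}\}$. Suppose $a\subseteq b$, where $b$ has a $\PP_\delta$-name $\dot b$. Some prepared $p\in G$ forces $\dot a\subseteq\dot b$. If $k\notin b$, then some $g\in G_\delta$ forces $k\notin\dot b$. So for every $q\in A_k$ the conditions $p,q,g$ have no common extension. By Lemma \ref{obs}, $k\notin c_p$. Thus $a\subseteq c_p\subseteq b$. The next claim shows that $W$ is countable.

\begin{claim}
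If $p,p'\in G$ are prepared and have the same type, then $c_p=c_{p'}$.
\end{claim}

\begin{proof}
Let $q\in\bigcup_kA_k$. Suppose that $H=\{p,q\}\cup G_\delta$ has no obstruction, while $(s,\eta,x,y)$ is an obstruction for $H'=\{p',q\}\cup G_\delta$. By symmetry it is enough to derive a contradiction from this.

The tuple is not an obstruction for $\{q\}\cup G_\delta$, so $s\in t^{p'}=t^p$. Nor is it an obstruction for $\{p'\}\cup G_\delta\subseteq G$. So either $q$ supplies an edge, and then $\eta<\xi$, or $d^q_s(x,y)<\eta$, and then we may replace $\eta$ by $d^q_s(x,y)+1$. Hence we may assume $\eta<\xi$.

Write $\sim$ for $\sim^H_{s,\eta}$ and $m$ for $m^{p'}$. For $v,v'\in u^{p'}$ we have
\begin{equation}\label{key}
\begin{split}
d^{p'}_s(v,v')\ge\eta&\iff d^{p'}_s(m(v),m(v'))\ge\eta\\
&\iff d^p_s(m(v),m(v'))\ge\eta\iff m(v)\sim m(v').
\end{split}
\end{equation}
The first equivalence holds by (P1), the second because the types agree, and the third because $H$ has no obstruction.

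Let $O=u^{p'}\setminus(U\cup Z_\delta)$. No point of $O$ occurs in $q$ or in a member of $G_\delta$. Put $\bar v=m(v)$ for $v\in O$, and $\bar v=v$ for all other $v\in Z$. Then $\bar v\sim m(v)$ for all $v\in u^{p'}$. Indeed, the two points are equal unless $v\in Z_\delta\setminus U$, and in that case the restriction of $p'$ to $Z_\delta$, which is in $G_\delta$, supplies an edge between them. Together with \eqref{key}, this shows that $\bar v\sim\bar v'$ for every edge $\{v,v'\}$ of $H'$. Therefore $\bar x\sim\bar y$.

If $x,y\in u^{p'}$, then $m(x)\sim m(y)$, so $\eta\le d^{p'}_s(x,y)<\rho(x,y)$ by \eqref{key} and (P3). In particular the obstruction is not due to a value $d^{p'}_s(x,y)<\eta$. So if $x,y\notin O$, then $x\sim y$ and we have an obstruction for $H$.

We may therefore assume $x\in O$. Then the obstruction must be due to $\rho(x,y)\le\eta$, and so $y\notin u^{p'}$ by the previous paragraph. Hence $m(x)\sim y$. As $y$ lies on an edge of $H'$, it belongs to $Z_\delta\cup U$.

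{\bf Case 1: $y\in Z_\delta$.} Some $g\in G_\delta$ defines $d^g_s(m(x),y)$. This value is $\ge\eta$, since $H$ has no obstruction. Then $(s,\eta,x,y)$ is an obstruction for $\{p',g\}\subseteq G$, which is impossible.

{\bf Case 2: $y\in U$.} Since the types agree, there is $x_1\in u^p\setminus U$ with $m^p(x_1)=m(x)$ and $\pi_{x_1}=\pi_x$. As $\rho(x,y)\le\eta<\xi$, we get $\rho(x_1,y)\le\eta$. But $x_1\sim m(x)\sim y$, so $(s,\eta,x_1,y)$ is an obstruction for $H$, a contradiction.
\end{proof}
The lemma follows.
\end{proof}

\begin{lemma}\label{final}
In $V_1[G]$, $\WFN$ holds and $\cc\le\aleph_2$.
\end{lemma}

\begin{proof}
We repeat the chain argument of \cite{FKS}. Enumerate $D$ increasingly as $\langle\delta_i:i<\omega_2\rangle$, and let $B_i=P(\omega)\cap V_1[G_{\delta_i}]$ and $B_{<i}=\bigcup_{j<i}B_j$. By CH and the c.c.c., $|B_i|=\aleph_1$, the union of the $B_i$ is $P(\omega)$, and $B_{<i}=B_i$ when $\cf(i)=\omega_1$. In particular $\cc\le\aleph_2$.

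Each $B_{<i}$ is a union of countably many $B_j$. Let $a\in B_i\setminus B_{<i}$. By Lemma \ref{sigma}, applied to $a$ and to its complement, there is a countable $W_a\subseteq B_{<i}$ which has a member between $a$ and any element of $B_{<i}$ comparable with $a$. Well-order $B_i\setminus B_{<i}$ in type $\le\omega_1$. By recursion on $i$, let $F(a)$ consist of $a$, its predecessors in this well-order, and the members of $F(c)$ for $c\in W_a$.

We check by induction on $i$ that $F$ works for comparable $a,b\in B_i$. If neither is in $B_{<i}$, the earlier one lies in $F(a)\cap F(b)$. If only $b$ is in $B_{<i}$, take $c\in W_a$ between $a$ and $b$, and apply the induction hypothesis to $c$ and $b$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The forcing $\bS*\dot\PP$ preserves cofinalities. By Lemma \ref{final} it remains to prove (2), which also gives $\cc\ge\aleph_2$.

In $V_1[G]$, for $s\in\mathrm{Seq}$ let $d_s:[Z]^2\to\omega_1$ be the union of the $d^p_s$ for $p\in G$, and let $d_\emptyset=\rho$. Enumerate $\{y\in Y:h(y)=\omega\}$ as $\{m_k:k<\omega\}$. For $x\in\omega_2\times2$ define $r_x\in\omega^{\mathrm{Seq}}$ by
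\[
r_x(s)=\min\{k:d_s(x,m_k)>0\}.
\]
Such a $k$ exists by Lemma \ref{ext}$(b)$ with $\xi=0$. By (P1), ``$d_s(x,y)>0$'' is an equivalence relation. So $r_x(s)=r_y(s)$ if and only if $d_s(x,y)>0$.

For $r,r'\in\omega^{\mathrm{Seq}}$ consider the tree
\[
T(r,r')=\{s\in\omega^{<\omega}:r(s')=r'(s')\text{ for every nonempty initial segment $s'$ of }s\}.
\]
Let $x\ne y$ be in $\omega_2\times2$. By (P2), $T(r_x,r_y)=\{s:d_s(x,y)>0\}$. By (P2), (P3) and Lemma \ref{ext}$(c)$, the values $d_{s^\frown n}(x,y)$ at the immediate successors of a node $s$ in this tree are exactly the ordinals $\eta$ with $0<\eta<d_s(x,y)$. So the tree is well-founded, and by induction $1+\mathrm{rank}(s)=d_s(x,y)$. As $\rho(x,y)$ is infinite, the root of $T(r_x,r_y)$ has rank $\rho(x,y)$.

Let $(r_0,r_1)\,R\,(r'_0,r'_1)$ hold if there is a strictly order preserving map from $T(r_0,r'_1)$ into $T(r_1,r'_0)$. This is an analytic relation on $(\omega^{\mathrm{Seq}})^2$, which we identify with $X$ by a Borel isomorphism. For well-founded trees such a map exists exactly when the rank of the first is at most the rank of the second. Put $z_\alpha=(r_{(\alpha,0)},r_{(\alpha,1)})$. By Lemma \ref{rho}$(c)$, for $\alpha\ne\beta$,
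\[
z_\alpha Rz_\beta\iff\rho((\alpha,0),(\beta,1))\le\rho((\alpha,1),(\beta,0))\iff\alpha<\beta .
\]
The theorem follows. \qed

\end{document}
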